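# The Lovász number of the Mycielskian by two Cauchy–Schwarz inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csonka and Simonyi proved an explicit formula for the complementary Lovász number of the Mycielskian of a graph. We give a short proof. The upper bound is a direct construction, and the lower bound is two applications of the Cauchy–Schwarz inequality. In a separate final section we determine the complementary Lovász number of all generalized Mycielskians, which answers a question of the same authors.

## 1. Introduction

Graphs are finite and simple, and have at least one vertex. The *Mycielskian* $M(G)$ is obtained from $G$ by adding a twin $i'$ of each vertex $i$, joined to the neighbours of $i$ in $G$, and then an apex joined to all the twins. Write $\bar\vartheta(G)=\vartheta(\overline G)$ for the Lovász number of the complement of $G$.

**Theorem 1** (Csonka–Simonyi [2, Theorem 2]). *For every graph $G$, with $t=\bar\vartheta(G)$,*

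$$
\bar\vartheta(M(G))=\frac{4t}{3}\cos\left(\frac13\arccos\Big(1-\frac{27}{4t}+\frac{27}{4t^2}\Big)\right)-\frac t3+1 .
$$

**Previous work.** Theorem 1 is the analogue of the formula $\chi_f(M(G))=\chi_f(G)+1/\chi_f(G)$ of Larsen, Propp and Ullman [4], which Tardif [7] extended to generalized Mycielskians.

The only earlier proof of Theorem 1 that I know is the original one. Its upper bound solves five nonlinear equations by elimination and factors a polynomial of degree six. Its lower bound builds a two-parameter matrix indexed by the vertices of $M(G)$ and decomposes its spectrum. The parameters are then determined by showing that a discriminant vanishes, and several sign conditions are verified. The calculations need four appendices. (The paper [2] also has an independent theorem on Shannon capacity, with a short proof, which is not our subject.)

**What is new.** We prove Theorem 1 in full using a single parameter $\mu$, the average inner product between the vectors of a vertex and its twin. The edges not at the apex make small $\mu$ expensive, and the apex makes large $\mu$ expensive. The result is

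$$
\bar\vartheta(M(G))=\min_{0\le\mu\le1}\ \max\left\{\,t+\frac{1-\mu}{1+\mu},\ \ 1+\frac{t}{t-(t-1)\mu^2}\right\}. \tag{1}
$$

Equating the two terms gives the trigonometric formula in a few lines. We construct no dual matrix for $M(G)$ and compute no spectrum. The only external result needed is Lovász's duality theorem for $G$, which [2] also uses in an equivalent form.

The proof occupies Sections 2–5. Section 6, which it does not depend on, answers Problem 2 of [2]. To my knowledge that answer is also new.

**Credit.** Our upper bound is the one-extra-dimension construction of [2], in coordinates that make it easy to check. As in [2], our lower bound starts from an optimal dual matrix for $G$ and its top eigenvector. Csonka [1] bounds the overlap of a vertex and its twin from both sides in a different setting: he counts dimensions to obtain the fractional Haemers bound of Mycielskians of complete graphs.

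## 2. Preliminaries

An *$s$-representation* of a graph consists of unit vectors $u_i$, one for each vertex, and a vector $c$, the *handle*, in a Euclidean space, such that

$$
u_i\perp u_j\ \text{ for every edge } ij,\qquad \langle c,u_i\rangle=1\ \text{ for every } i,\qquad \|c\|^2=s .
$$

Then $\bar\vartheta$ is the least $s$ for which an $s$-representation exists. This is Lovász's definition [5] with the handle rescaled. His definition asks only for $|\langle c,u_i\rangle|\ge1$. To obtain equality, replace $u_i$ by $\lambda_iu_i+\sqrt{1-\lambda_i^2}\,e_i$, where $\lambda_i=1/\langle c,u_i\rangle$ and the $e_i$ are new orthonormal directions.

Fix $G$ and put $t=\bar\vartheta(G)\ge1$. Lovász's duality theorem [5, Theorem 5] says that $t$ is the maximum of $\sum_i\langle d,v_i\rangle^2$ over unit vectors $d$ and $v_i$ such that $v_i\perp v_j$ for distinct nonadjacent $i,j$. Taking the Gram matrix of optimal vectors $v_i$ gives the form we use.

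**Fact** (Lovász). *There is a positive semidefinite matrix $N$, indexed by $V(G)$, with largest eigenvalue $t$, such that $N_{ii}=1$ for all $i$ and $N_{ij}=0$ for distinct nonadjacent $i,j$.*

Fix such an $N$ and a unit vector $p$ with $Np=tp$.

As $\mu$ runs from $0$ to $1$, the first term in (1) decreases strictly from $t+1$ to $t$. The second is nondecreasing and runs from $2$ to $t+1$. So they agree at exactly one point $\mu_0\in[0,1)$. Their common value $s_0$ is the right side of (1). It satisfies $\max(2,t)\le s_0\le t+1$ and

$$
(s_0-t)(1+\mu_0)=1-\mu_0,\qquad\quad \Big(1-\frac1t\Big)\mu_0^2=1-\frac1{s_0-1}. \tag{2}
$$

We show that $\bar\vartheta(M(G))=s_0$, and then solve (2). In a representation of $M(G)$ we write $a_i$, $b_i$ and $z$ for the vectors of $i$, of $i'$ and of the apex.

## 3. The upper bound

Take a $t$-representation $(a_i)$ of $G$ with handle $h$. Let $e$ be orthogonal to $h$ and to all the $a_i$, with $\|e\|^2=s_0-t$. Put

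$$
c=h+e,\qquad b_i=\mu_0a_i+(1+\mu_0)e,\qquad y=\frac{\mu_0}{t}h+(1+\mu_0)e,\qquad z=c-(s_0-1)y .
$$

Clearly $\|c\|^2=s_0$ and $\langle c,a_i\rangle=1$. For every edge $ij$, the vector $a_j$ is orthogonal to $a_i$ and $b_i$. By (2),

$$
\langle c,b_i\rangle=\langle c,y\rangle=\mu_0+(1-\mu_0)=1,\qquad \|b_i\|^2=\mu_0^2+(1-\mu_0^2)=1,
$$

$$
\langle y,b_i\rangle=\|y\|^2=\frac{\mu_0^2}{t}+(1-\mu_0^2)=\frac1{s_0-1}.
$$

Hence $z$ is orthogonal to every $b_i$ and to $y$, so $\|z\|^2=\langle z,c\rangle=s_0-(s_0-1)=1$. This is an $s_0$-representation of $M(G)$, and $\bar\vartheta(M(G))\le s_0$.

## 4. The lower bound

Take any $s$-representation $a_i,b_i,z$ of $M(G)$, with handle $c$. We show that $s\ge s_0$.

We have $\|c-z\|^2=s-1$ and $\langle c-z,b_i\rangle=1$, so $s\ge2$. This settles the case $t=1$, where $s_0=2$, so assume $t>1$. The same two identities show that $y=(c-z)/(s-1)$ satisfies $\|b_i-y\|^2=1-\frac1{s-1}$ for all $i$.

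Let $A,B,C,Y$ be the matrices whose $i$-th rows are $p_ia_i,\ p_ib_i,\ p_ic,\ p_iy$, respectively. We use the entrywise inner product of matrices and its norm. Since $\sum_ip_i^2=1$,

$$
\|A\|=\|B\|=\langle C,A\rangle=\langle C,B\rangle=1,\qquad \|C\|^2=s,\qquad \|B-Y\|^2=1-\frac1{s-1}.
$$

Put $\mu=\langle A,B\rangle$ and $D=NA$. The matrix $D$ has three properties.

1. $\langle D,A\rangle=1$ and $\langle D,B\rangle=\mu$. Indeed, in $\langle D,B\rangle=\sum_{i,j}N_{ij}p_ip_j\langle a_j,b_i\rangle$ every term with $i\ne j$ vanishes, because $a_j\perp b_i$ if $ij$ is an edge and $N_{ij}=0$ otherwise. The same applies to $\langle D,A\rangle$.
2. $\langle D,C\rangle=t$ and $\langle tA-D,Y\rangle=0$, because $N$ is symmetric, $NC=tC$ and $NY=tY$.
3. $\|D\|^2=\langle A,N^2A\rangle\le t\langle A,NA\rangle=t$, because the eigenvalues of $N$ lie in $[0,t]$.

Expanding squares gives

$$
\|C-D\|^2\le s-t,\qquad \|tA-D\|^2\le t(t-1),\qquad \|B-\mu A\|^2=1-\mu^2 .
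$$

In particular $s\ge t$. Now apply Cauchy–Schwarz twice:

$$
(1-\mu)^2=\langle C-D,\ B-\mu A\rangle^2\le(s-t)(1-\mu^2), \tag{3}
$$

$$
(t-1)^2\mu^2=\langle tA-D,\ B-Y\rangle^2\le t(t-1)\Big(1-\frac1{s-1}\Big). \tag{4}
$$

If $\mu\le\mu_0$, divide (3) by $1-\mu>0$ to get

$$
1-\mu_0\le1-\mu\le(s-t)(1+\mu)\le(s-t)(1+\mu_0).
$$

If $\mu\ge\mu_0$, then (4) gives

$$
\Big(1-\frac1t\Big)\mu_0^2\le1-\frac1{s-1}.
$$

In either case, comparison with (2) gives $s\ge s_0$. This proves (1).

## 5. The closed form

Put $k=s_0-1$ and $\delta=t-k$. The first equation of (2) says $\mu_0=\delta/(2-\delta)$, so the second becomes

$$
k(t-1)\,\delta^2=t(k-1)(2-\delta)^2 .
$$

Subtracting $t(k-1)\delta^2$ from both sides gives $\delta^3=4t(k-1)(1-\delta)=4t(t-1-k\delta)$. Since $\delta^2+4tk=(t+k)^2$, this is

$$
(t-k)(t+k)^2=4t(t-1). \tag{5}
$$

Substitute $k=t(4x-1)/3$. The left side of (5) becomes $\frac{16}{27}t^3(1-x)(1+2x)^2=\frac{16}{27}t^3(1+3x-4x^3)$. Therefore

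$$
4x^3-3x=1-\frac{27}{4t}+\frac{27}{4t^2}.
$$

From $\max(1,t-1)\le k\le t$ we get $t/2\le k\le t$, so $5/8\le x\le1$. Thus $x=\cos\alpha$ with $0\le3\alpha\le\pi$. As $4x^3-3x=\cos3\alpha$,

$$
\alpha=\frac13\arccos\Big(1-\frac{27}{4t}+\frac{27}{4t^2}\Big),\qquad s_0=\frac{4t}3\cos\alpha-\frac t3+1 .
$$

This completes the proof of Theorem 1. ∎

## 6. A supplement: generalized Mycielskians

For $r\ge1$, the generalized Mycielskian $M_r(G)$ has an apex and vertices $(i,\ell)$ with $i\in V(G)$ and $1\le\ell\le r$. We number the levels from the apex, which is joined to every $(i,1)$. Whenever $i$ and $j$ are adjacent in $G$, we join $(i,\ell)$ to $(j,\ell+1)$ for $\ell<r$, and $(i,r)$ to $(j,r)$. Thus $M_2(G)=M(G)$.

Problem 2 of [2] asks whether $\bar\vartheta(G)$ determines $\bar\vartheta(M_r(G))$ for $r>2$. The averaging of Section 4 shows that it does. If $G$ is edgeless, the two values are $1$ and $2$. Otherwise $t\ge2$, and the answer is given by the Jacobi elliptic functions $\operatorname{sn},\operatorname{cn},\operatorname{dn}$ with modulus $\kappa$ and quarter period $K=K(\kappa)$.

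**Theorem 2.** *Let $G$ have an edge and let $r\ge1$. There is a modulus $\kappa\in[0,1)$ such that, with $\sigma=2K/(2r+1)$,*

$$
\bar\vartheta(G)=1+\frac1{\operatorname{dn}\sigma}.
$$

*For any such modulus,*

$$
\bar\vartheta(M_r(G))=1+\frac1{\operatorname{cn}\sigma}.
$$

For example, if $G$ is a single edge then $\kappa=0$, and we recover Lovász's value $1+1/\cos\frac{\pi}{2r+1}$ of $\bar\vartheta$ for the cycle of length $2r+1$.

We use the theorem of Karger, Motwani and Sudan [3]: for a graph with an edge, $\bar\vartheta$ is the least $s>1$ for which the vertices can be given unit vectors with inner product $-1/(s-1)$ on every edge.

We also use standard facts about elliptic functions [6]. The point $\gamma(x)=(\operatorname{cn}x,\operatorname{sn}x)$ moves strictly counterclockwise around the unit circle, with

$$
\gamma(0)=(1,0),\quad \gamma(K)=(0,1),\quad \gamma(x+2K)=-\gamma(x),\quad \gamma(2K-x)=(-\operatorname{cn}x,\operatorname{sn}x).
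$$

The addition formulas [6, 22.8.1–22.8.2] give

$$
\operatorname{cn}x\,\operatorname{cn}(x\pm\sigma)+\operatorname{dn}\sigma\,\operatorname{sn}x\,\operatorname{sn}(x\pm\sigma)=\operatorname{cn}\sigma. \tag{6}
$$

Using (6) to turn a geometric recursion into a translation is Jacobi's classical idea for Poncelet polygons.

*Proof of Theorem 2.* Put $\theta=1/(t-1)\in(0,1]$. The value $\operatorname{dn}\sigma$ is positive, depends continuously on $\kappa$, and equals $1$ at $\kappa=0$. As $\kappa\to1$ we have $\sigma\to\infty$. Since $\operatorname{dn}$ is nonincreasing on $[0,K]$, for each fixed $x\ge0$ we eventually have $\operatorname{dn}\sigma\le\operatorname{dn}x$, and $\operatorname{dn}x\to1/\cosh x$. So $\operatorname{dn}\sigma\to0$, and some $\kappa$ gives $\operatorname{dn}\sigma=\theta$. Fix any such $\kappa$. Note that $\operatorname{cn}\sigma>0$, because $0<\sigma<K$.

*Upper bound.* Take unit vectors $u_i$ with inner product $-\theta$ on the edges of $G$. Give $(i,\ell)$ the unit vector

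$$
\big((-1)^\ell\operatorname{cn}(\ell\sigma),\ \operatorname{sn}(\ell\sigma)\,u_i\big).
$$

At $\ell=0$ this expression is $(1,0)$, which we give to the apex. Its values at $\ell=r$ and $\ell=r+1$ coincide, since $(r+1)\sigma=2K-r\sigma$. So (6) shows that every edge of $M_r(G)$ has inner product $-\operatorname{cn}\sigma$.

*Lower bound.* Suppose that $M_r(G)$ has unit vectors with inner product $-w$ on every edge, where $w>\operatorname{cn}\sigma$. Let $X_\ell$ be the matrix whose $i$-th row is $p_i$ times the vector of $(i,\ell)$. Define $X_0$ in the same way from the apex vector, and put $X_{r+1}=X_r$.

The matrices $P=N/t$ and $Q=I-P$ are positive semidefinite, and $P-\theta Q=\theta(N-I)$ is supported on the edges of $G$. Hence, for $0\le\ell\le r$,

$$
\langle X_\ell,(P-\theta Q)X_{\ell+1}\rangle=-w\,\theta\,p^{\mathsf T}(N-I)p=-w. \tag{7}
$$

Since $P+Q=I$ and $\|X_\ell\|=1$, there is $\tau_\ell\in[0,K]$ with

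$$
\langle X_\ell,PX_\ell\rangle=\operatorname{cn}^2\tau_\ell,\qquad \langle X_\ell,QX_\ell\rangle=\operatorname{sn}^2\tau_\ell .
$$

Here $\tau_0=0$, because $Qp=0$. Applying Cauchy–Schwarz in (7) to the forms given by $P$ and $Q$, we obtain

$$
\operatorname{cn}\tau_\ell\,\operatorname{cn}\tau_{\ell+1}+\theta\operatorname{sn}\tau_\ell\,\operatorname{sn}\tau_{\ell+1}\ge w>\operatorname{cn}\sigma. \tag{8}
$$

By (6), the line $\{(\xi,\eta):\xi\operatorname{cn}\tau_\ell+\theta\eta\operatorname{sn}\tau_\ell=\operatorname{cn}\sigma\}$ meets the unit circle at the two points $\gamma(\tau_\ell\pm\sigma)$. By (8), it strictly separates $\gamma(\tau_{\ell+1})$ from the origin. So $\gamma(\tau_{\ell+1})$ lies on the shorter open arc between these points. Since $\sigma<K$, that arc is $\{\gamma(x):|x-\tau_\ell|<\sigma\}$. As $\gamma$ is injective on $(-K,2K)$, it follows that $\tau_{\ell+1}<\tau_\ell+\sigma$.

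Consequently $\tau_r<r\sigma<K$. Now (7) with $\ell=r$ and (6) with $x=r\sigma$ give

$$
w=\theta\operatorname{sn}^2\tau_r-\operatorname{cn}^2\tau_r<\theta\operatorname{sn}^2(r\sigma)-\operatorname{cn}^2(r\sigma)=\operatorname{cn}\sigma,
$$

a contradiction. ∎
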